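\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}_3}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\parbox{0.88\linewidth}{\emph{#2}}\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{$3$-colorability of chains: a simpler, computer-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Lidick\'y described the obstructions to extending a $3$-coloring from two cycles of
length at most $4$ in a plane graph, when many disjoint short cycles separate them. Their proof rests on a
computer-assisted classification of critical graphs. We prove the same theorem with no computation and no list
of special graphs. The classification is replaced by a theorem of Jensen and Thomassen on the linear span of
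$3$-colorings and by a small extension of the Kostochka--Yancey bound.
\end{abstract}

\section{Introduction}

By a theorem of Gr\"otzsch~\cite{gr}, three colors suffice for every planar graph without triangles. This fails on
other surfaces, where Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} decide $3$-colorability of a triangle-free graph by
cutting it into pieces with precolored boundaries. Some of the pieces are cylinders encircled by many short cycles.
Dvo\v{r}\'ak and Lidick\'y~\cite{dl} determined when a precoloring of the ends of such a cylinder can fail to extend,
and used this to describe $4$-critical triangle-free graphs on surfaces~\cite{dl3}. We give a simpler proof of their theorem.

We begin with the definitions. A \emph{coloring} is a proper coloring by the elements of $\ZZ$, and graphs are
simple unless we say otherwise. A \emph{cylinder graph} is a graph drawn in the sphere with two distinguished faces,
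the \emph{holes}, bounded by cycles of length $3$ or $4$, the \emph{rings}. The rings may intersect or coincide. The
other faces are \emph{inner}. A cycle is \emph{contractible} if both holes lie on one side of it; the other side is then
its \emph{interior}. As a part of the definition, a cylinder graph has no contractible triangle. In particular, rings have no chords.

A cylinder graph is \emph{tame} if its triangles are pairwise vertex-disjoint. A tame graph is a \emph{chain of $n$ graphs}
if it has non-contractible $(\le\!4)$-cycles $K_0,\ldots,K_n$, the \emph{cutting cycles}, such that
\begin{itemize}
\item $K_0$ and $K_n$ are the rings, and $K_j$ separates $K_i$ from $K_k$ for $i<j<k$,
\item every triangle is a cutting cycle, and
\item the cutting cycles are pairwise vertex-disjoint, except that a ring of length $4$ may meet the next cutting
cycle if that cycle is a triangle.
\end{itemize}

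The \emph{reduced Thomas--Walls graph} $T'_n$ (see~\cite{tw}) consists of nested $4$-cycles $Q_i=a_ib_ic_id_i$ for $1\le i\le n$,
where for each $i<n$ we have $c_i=b_{i+1}$ and an edge $a_id_{i+1}$. Its rings are $Q_1$ and $Q_n$, its \emph{interface pairs}
are $b_1d_1$ and $a_nc_n$, and two $5$-faces lie between $Q_i$ and $Q_{i+1}$.
A \emph{patch} is a plane graph bounded by an induced $6$-cycle, in which all other faces have length $4$ and every $4$-cycle bounds a face.
To patch a vertex of degree three with neighbors $x,y,z$, replace it by a patch bounded by a cycle $xx'yy'zz'$ with $x',y',z'$ new.
A \emph{patched Thomas--Walls graph} arises from some $T'_n$ by patching an independent set of vertices of degree three.
To \emph{frame} a ring $xyzw$ on the pair $xz$, add a new ring $xy'zw'$, where $y'$ is $y$ or a new vertex and $w'$ is $w$ or a new vertex.
A \emph{Thomas--Walls subgraph} of a cylinder graph $G$ is a subgraph with the same rings as $G$ that arises from a patched
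Thomas--Walls graph by framing on its interface pairs. Its inner faces are bounded by cycles of length $4$ or $5$.

A \emph{$3,3$-quadrangulation} is a cylinder graph whose rings have length $3$ and whose inner faces have length $4$.
Subdividing at most one edge of each ring gives a \emph{near $3,3$-quadrangulation}.

\begin{theorem}[Dvo\v{r}\'ak and Lidick\'y~\cite{dl}]\label{thm-main}
Let $G$ be a tame cylinder graph with rings $C_1$ and $C_2$. If $G$ is a chain of at least $408$ graphs, then
\begin{itemize}
\item every coloring of $C_1\cup C_2$ extends to $G$, or
\item $G$ has a Thomas--Walls subgraph, or
\item $G$ contains a near $3,3$-quadrangulation with rings $C_1$ and $C_2$.
\end{itemize}
\end{theorem}

The proof in~\cite{dl} is the only one we know of. It reduces the chain to a chain of basic graphs, among them about twenty
special ones, and examines how these combine. It then applies a computer-assisted classification~\cite{dl4} of the critical cylinder graphs
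without contractible $(\le\!4)$-cycles, which has 95 sporadic members. It also needs a description of all critical graphs with two
triangles and a precolored $4$-cycle. The resulting constant is $1056$, or $40$ after a further computer enumeration.

We use none of these three ingredients. Instead we follow the set of colorings that the precoloring of one ring allows on the cutting cycles.
In a triangle-free chain with no Thomas--Walls graph in the way, this set can only stop growing if the colors satisfy a linear relation,
which a theorem of Jensen and Thomassen~\cite{jt} forbids. At a triangle, the question is whether the cyclic order of its colors is forced.
We settle it by showing that the Kostochka--Yancey proof~\cite{ky} still works when two vertices carry more general constraints.

The theorem of Jensen and Thomassen is the only coloring result that we quote and~\cite{dl} does not. As in~\cite{dl}, the Thomas--Walls graphs
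enter through the description of planar $4$-critical graphs with four triangles by Borodin et al.~\cite{4t}.
No result of~\cite{dl} is assumed, and we say where an argument is borrowed from it.

Section~\ref{sec-pre} collects the tools, and Section~\ref{sec-roots} extends the Kostochka--Yancey bound. Section~\ref{sec-tri} deals with
triangles and Section~\ref{sec-tw} with Thomas--Walls subgraphs. Theorem~\ref{thm-main} is proved in Section~\ref{sec-chain}.

\section{Colorings of disks and cylinders}\label{sec-pre}

We need two results on extending a coloring from one cycle.

\begin{theorem}[Aksenov~\cite{aks}]\label{thm-aks}
Every planar graph with at most three triangles has a coloring. In a plane graph with at most one triangle, every
coloring of a facial $4$-cycle extends to the whole graph.
\end{theorem}

Cutting along the triangles one at a time gives the following.

\begin{corollary}\label{cor-ring}
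In a cylinder graph, every coloring of one ring extends.
\end{corollary}

\begin{theorem}[Gimbel and Thomassen~\cite{gt}; Aksenov et al.~\cite{abg}; see also~\cite{dl8}]\label{thm-disk}
Let $G$ be a triangle-free plane graph with the outer face bounded by a cycle $K$ of length at most $7$, and let $\psi$ be a coloring
of $K$ that does not extend to $G$. Then $|K|\ge 6$, and $G$ has a subgraph containing $K$ whose bounded faces all have length $4$,
except for exactly one $5$-face when $|K|=7$. If $|K|=6$, then either a chord of $K$ joins two vertices of the same color, or every two
opposite vertices of $K$ have the same color.
\end{theorem}

The \emph{potential} of a graph is $\rho(G)=5|V(G)|-3|E(G)|$. For a connected plane graph, Euler's formula reads
\begin{equation}\label{eq-euler}
\rho(G)=10+\sum_{f\text{ face}}(|f|-5).
\end{equation}
A graph is \emph{$4$-critical} if it has no coloring but all its proper subgraphs do.

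\begin{theorem}[Kostochka and Yancey~\cite{ky}]\label{thm-ky}
Every $4$-critical graph has potential at most $2$.
\end{theorem}

A cylinder graph is \emph{reduced} if it is connected, the vertices off the rings have degree at least three, and the interior of every contractible
$(\le\!5)$-cycle is a face. The set of colorings of the rings that extend does not change if we delete a component containing no ring, a vertex of degree at
most two off the rings, or the interior of such a cycle. If the rings lie in different components, then all their colorings extend.
Hence the smallest counterexamples considered below, measured by $|V|+|E|$, are reduced.

Let $f=x_1x_2x_3x_4$ be an inner face. To \emph{fold} the diagonal $x_1x_3$, identify $x_1$ with $x_3$ across $f$ to a vertex $x$, so that $f$ collapses to the path
$x_2xx_4$. From any other pair of parallel edges, delete an edge that is not on a ring. Colorings of the result are colorings of the original graph.
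A \emph{detour} of $x_1x_3$ is a path $x_1abx_3$ avoiding $x_2$ and $x_4$; every new triangle comes from a detour.
By planarity, detours of the two diagonals of $f$ have a common vertex, and this vertex forms a triangle with an edge of $f$.

\begin{lemma}\label{lem-fold}
Let $f=x_1x_2x_3x_4$ be an inner face of a reduced cylinder graph, where $x_1$ and $x_3$ are not adjacent and not on a common ring.
If the rings are disjoint, or if $x_2$ and $x_4$ are the only common neighbors of $x_1$ and $x_3$, then folding $x_1x_3$ gives a cylinder graph with the same rings.
\end{lemma}
\begin{proof}
The assumptions ensure that no loop arises and that the rings survive. If a detour gave a contractible triangle, then together with
$x_1x_2x_3$ or $x_1x_4x_3$ it would form a contractible $5$-cycle with $f$ in its interior. This is impossible in a reduced graph.
\end{proof}

\section{Critical graphs with two roots}\label{sec-roots}

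A \emph{rooted graph} is a multigraph with at most two distinguished vertices, the \emph{roots}, and a label $g(e)\in\ZZ$ on each edge $e$ traversed from $u$ to $v$.
Reversing the direction negates the label, and $g(e)=0$ unless $e$ is incident with a root.
Given the color $\varphi(u)$, the edge \emph{forbids} the color $\varphi(u)+g(e)$ at $v$. A coloring must avoid all forbidden colors.
Adding a constant to a coloring gives a coloring. \emph{Switching} at a root, that is, adding a constant to the labels of all edges from it to other vertices,
does not affect the colorability of any subgraph. A rooted graph is \emph{critical} if it has no coloring but all its proper subgraphs do.

Note that a non-empty subgraph of a triangle has potential at least $5$, with equality only for a single vertex.

\begin{lemma}\label{lem-one}
A critical rooted graph $W$ with at most one root satisfies $\rho(W)\le 2$. If $\rho(W)=2$, then all edges leaving the root have the same label.
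\end{lemma}
\begin{proof}
This is clear if $W$ is a loop, and it is Theorem~\ref{thm-ky} if there is no root. Otherwise, replace the root by a triangle $t_0t_1t_2$, attaching the edges
with label $i$ to $t_i$. The resulting ordinary graph has a $4$-critical subgraph $W'$, which contains all edges of $W$ because $W$ is critical.
If $X$ is the part of the triangle in $W'$, then $\rho(W)=\rho(W')+5-\rho(X)\le 2$, and equality forces $X$ to be a single vertex.
\end{proof}

The next proof follows the proof of Theorem~\ref{thm-ky} in~\cite{ky} step by step. What we add is that the reductions tolerate labels,
and that the final count has room for two roots.

\begin{theorem}\label{thm-roots}
Every critical rooted graph has potential at most $2$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with the fewest vertices. Then $\rho(G)\ge 3$, $G$ has no loop, and all degrees are at least three; hence $|V(G)|\ge 5$.
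Call a set $S\subset V(G)$ \emph{proper} if $2\le|S|<|V(G)|$, and write $\rho(S)=\rho(G[S])$. Given a coloring $\varphi$ of $G[S]$ for a proper set $S$, we have two ways of shrinking $S$.
\begin{itemize}
\item[(i)] If $S$ contains a root, replace $S$ by a single root. An edge leaving $S$ gets as its label the color that it forbids under $\varphi$.
\item[(ii)] If $|S|\ge 4$ and all labels in $G[S]$ are zero, replace $S$ by a triangle $t_0t_1t_2$ with zero labels. An edge leaving $S$ at $s$ keeps its label and moves to
$t_{\varphi(s)}$. If $s\in S$ is a root, then $t_{\varphi(s)}$ is a root.
\end{itemize}
The result is a smaller rooted graph. It has no coloring, since a coloring would combine with $\varphi$, after adding a constant in (i) or permuting the colors in (ii), to a coloring of $G$.
So it has a critical subgraph $W$, and $\rho(W)\le2$. As $G$ is critical, $W$ meets the new root or triangle in a non-empty subgraph $X$.
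Adding to $S$ the vertices of $W$ outside $X$ gives a set $S'\supsetneq S$ with
\begin{equation}\label{eq-ext}
\rho(S')\le\rho(S)+\rho(W)-\rho(X)\le\rho(S)-3.
\end{equation}

\claim{cl-six}{Every proper set has potential at least $6$.}
Otherwise, take a proper set $S$ of least potential. If $S$ has no root, then $G[S]$ is simple and $|S|\ge4$. Thus (i) or (ii) applies, and~\eqref{eq-ext} contradicts
the choice of $S$ if $S'$ is proper and $\rho(G)\ge3$ if it is not.

In particular, $G$ has no parallel edges. Moreover,
\claim{cl-edge}{if $S$ is proper, then every rooted graph obtained from $G[S]$ by adding an edge between two distinct vertices has a coloring,}
because all its non-empty subgraphs have potential at least $3$, and so none of them is critical.

\claim{cl-tight}{Let $S$ be proper with $\rho(S)=6$. Then $S$ contains at most one root, and if all labels in $G[S]$ are zero, then $|S|=3$.}
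Suppose not. There are edges $e_1,e_2$ leaving $S$ at distinct vertices $s_1,s_2$, as otherwise we could match colorings of the two sides by adding a constant.
If $S$ contains two roots, use~\eqref{cl-edge} to choose $\varphi$ so that $e_1$ and $e_2$ forbid different colors, and apply (i).
Otherwise, choose $\varphi$ with $\varphi(s_1)\neq\varphi(s_2)$ and apply (ii).
By~\eqref{eq-ext} and~\eqref{cl-six}, we have $S'=V(G)$ and equality throughout~\eqref{eq-ext}. So $\rho(W)=2$, $X$ is a single vertex, and $e_1,e_2\in E(W)$.
This contradicts Lemma~\ref{lem-one} in the first case and $\varphi(s_1)\neq\varphi(s_2)$ in the second.

Call a vertex \emph{light} if it has degree three and is not a root.
\claim{cl-light}{No light vertex has two light neighbors.}
Let $x$ be light with neighbors $y,a,b$, where $y$ and $a$ are light. By switching, we can assume that $xb$ has label zero.
Delete $x$ and $y$, and identify $a$ with $b$ to a vertex that is a root if $b$ is. A coloring of the result would extend to $y$ and then to $x$.
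Hence the result has a critical subgraph $W$, which uses edges at both $a$ and $b$ since $G$ is critical.
Let $S$ consist of $x$, $a$, $b$ and the remaining vertices of $W$. Then $S$ is proper and $\rho(S)\le\rho(W)+10-6\le 6$.
So $\rho(W)=2$, and $G[S]$ consists of the edges of $W$ together with $xa$ and $xb$.
By~\eqref{cl-tight}, $S$ has at most one root, and by Lemma~\ref{lem-one}, the edges of $W$ leaving it have a common label.
If the root is $b$, this label is zero because $W$ uses an edge at $a$; otherwise we make it zero by switching.
Now~\eqref{cl-tight} gives $|S|=3$, and so $xab$ is a triangle with zero labels.

Let $c$ be the third neighbor of $a$. We have $c\neq y$, since otherwise $\rho(\{x,y,a,b\})\le5$. By~\eqref{cl-edge}, $G-x-a$ has a coloring in which the edges $yx$ and $ca$
forbid different colors. It extends to $x$ and $a$, and this contradiction proves~\eqref{cl-light}.

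Give each vertex of degree $d$ the charge $5-3d/2$, so that the total is $\rho(G)$. Each light vertex sends $1/4$ to each of two neighbors that are not light, and ends with $0$.
Any other vertex ends with at most $5-5d/4$. This is positive only for a root of degree three, where it equals $5/4$. Hence $\rho(G)\le 5/2$, a contradiction.
\end{proof}

\section{Cylinders with a triangle}\label{sec-tri}

A \emph{rotation} adds a constant to all colors. The six colorings of a triangle form two classes under rotation, which we call \emph{signs}.
If a cylinder graph has rings $C$ and $D$ with $|D|=3$, then a coloring of $C$ \emph{forces the sign of $D$} if all its extensions give $D$ the same sign.
The induction in the next lemma is the one used in~\cite{dl}, with Theorem~\ref{thm-roots} in place of the classification.

\begin{lemma}\label{lem-sign}
Let $G$ be a cylinder graph whose rings $C$ and $D$ share at most one vertex, where $|D|=3$. Suppose that a coloring $\psi$ of $C$ forces the sign of $D$.
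Then $G$ has a connected subgraph $H\supseteq C\cup D$ whose inner faces all have length $4$, except for exactly one $5$-face when $|C|=4$.
\end{lemma}
\begin{proof}
Let $G$ be a smallest counterexample, and let $\psi'$ be a coloring of $D$ of the sign that does not occur. If the rings share a vertex, rotate $\psi'$ to agree with $\psi$ there,
split this vertex to obtain a disk bounded by a cycle of length $|C|+3$, and apply Theorem~\ref{thm-disk}. Hence the rings are disjoint.

Contract each ring to a root, and label the edges so that the colorings of the rooted graph correspond to the colorings of $G$ that restrict to rotations of $\psi$ and $\psi'$.
By the minimality of $G$, this rooted graph is critical. Its potential is $\rho(G)-2|C|-6+10$. If $G$ had no inner $4$-face, then $\rho(G)\ge|C|+3$ by~\eqref{eq-euler}, and the potential
would be at least $7-|C|\ge3$, contrary to Theorem~\ref{thm-roots}.

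So let $f=x_1x_2x_3x_4$ be an inner face. We can assume that $x_1$ and $x_3$ are not adjacent and not on a common ring. Indeed, if one diagonal is an edge, then by planarity the other one
has this property. If neither is, then both can fail only when $f$ is bounded by $C$, which would give $G=C$.
Fold $x_1x_3$. In the resulting graph $\psi$ still forces the sign of $D$, so there is a subgraph $H'$ as in the statement.

Consider an inner face of $H'$, of length $\ell\in\{4,5\}$, and undo the fold. If its boundary does not cross the path $x_2xx_4$, then it lifts to a contractible $\ell$-cycle, which bounds a face of $G$.
Otherwise, say, the edge $xx_2$ lies inside the face. It is not a chord, as there is no contractible triangle. So the boundary lifts to a contractible $(\ell+2)$-cycle $K$ through $x_1x_2x_3$
whose interior does not contain $f$. This interior is not a face, or else $x_2$ would be a vertex of degree two off the rings.
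By the minimality of $G$, some coloring of $K$ does not extend to its interior. By Theorem~\ref{thm-disk} and because $G$ is reduced, the faces inside $K$ have length $4$,
except for exactly one $5$-face when $\ell=5$. We have accounted for all inner faces of $G$ other than $f$, and thus we can take $H=G$.
\end{proof}

To locate the $5$-face we use flows, as in~\cite{dl8}.

\begin{corollary}\label{cor-sign}
If the rings in Lemma~\ref{lem-sign} are disjoint and $|C|=4$, then $H$ can be chosen so that its $5$-face contains two consecutive edges of $C$.
\end{corollary}
\begin{proof}
Colorings of $H$ extend to $G$ by Theorem~\ref{thm-disk}, so $\psi$ forces the sign of $D$ in $H$. Extend $\psi$ to a coloring $\varphi$ of $H$. Orient the dual of each edge $uv$ with
$\varphi(v)=\varphi(u)+1$ so that $u$ is on its left. By Tutte's duality, colorings up to rotation correspond in this way to the orientations of the dual $H^*$ in which the
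\emph{excess} (outdegree minus indegree) of every vertex is divisible by $3$.

Let $s$ and $t$ be the holes bounded by $C$ and $D$, and let $f$ be the $5$-face. Vertices of degree four have excess $0$. Negating all colors if necessary, we can assume that $t$ has excess $3$ and $f$ has excess $-3$.
There are no three edge-disjoint directed paths from $t$ to $f$ in $H^*-s$, since reversing them would change the sign of $D$ and not the orientation at $s$.
By Menger's theorem, some set $Y$ of inner faces containing $f$ is entered by at most two edges of $H^*-s$. At most two more edges enter $Y$ from $s$, and three fewer edges leave $Y$ than enter it.
So the boundary of $Y$ is an even subgraph of $H$ with $3$ or $5$ edges, that is, a contractible cycle. It cannot be a triangle. Hence four edges enter $Y$, and the boundary is a $5$-cycle containing two edges of $C$.
As $C$ has no chord, this cycle contains two consecutive edges of $C$. Delete its interior from $H$.
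\end{proof}

While the sign can be forced, the rotation cannot.

\begin{lemma}\label{lem-rot}
Let $G$ be a cylinder graph whose rings $C$ and $D$ are disjoint triangles, and which has no other triangle. Then every coloring of $C$ has two extensions that differ on $D$ by a non-zero rotation.
\end{lemma}
\begin{proof}
By permuting the colors, it suffices to find two colorings that agree on one ring and differ by a non-zero rotation on the other; this is symmetric in $C$ and $D$.
Let $G$ be a smallest counterexample. Note that no vertex outside a ring has two neighbors in it.

Suppose that $G$ has no inner $4$-face. A coloring of $C$ allows at most one coloring of $D$ of each sign, and two colorings of opposite signs agree at a vertex. Hence some $u\in V(C)$ and $v\in V(D)$
have the same color in every coloring of $G$. Take a $4$-critical subgraph of $G+uv$ and delete $uv$. This leaves a connected subgraph of $G$ with at least four vertices and of potential at most $5$.
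But its faces containing no hole have length at least $5$, so its potential is at least $6$ by~\eqref{eq-euler}.

So let $f=x_1x_2x_3x_4$ be an inner face. Its diagonals are not edges, and hence neither has both ends on the same ring.
\claim{cl-detour}{If a diagonal of $f$ does not join the two rings, then each ring is met by some detour of this diagonal.}
Suppose that no detour meets $D$, and fold the diagonal. All triangles other than $D$ are then disjoint from $D$; let $T$ be one closest to $D$. By minimality, the lemma holds between $T$ and $D$.
By Corollary~\ref{cor-ring}, it then holds in the folded graph, and thus in $G$. This proves~\eqref{cl-detour}.

Suppose that neither diagonal joins the rings. Both have detours, so an edge of $f$ lies in a triangle; say $C=x_1x_2z$. Then $x_3$ and $x_4$ are off the rings. Choose detours $x_1abx_3$ and $x_2cdx_4$ that meet $D$.
Their common vertex can only be $a=c=z$. Then $b$ and $d$ are neighbors of $z$ in $D$, so $b=d$, and $bx_3x_4$ is a third triangle.

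Hence we can assume that $x_1\in V(C)$ and $x_3\in V(D)$. If some ring contains neither $x_2$ nor $x_4$, then a detour of $x_2x_4$ meeting it gives $x_2$ or $x_4$ a second neighbor in this ring.
So we can assume that $C=x_1x_2z$ and $D=x_4x_3z'$. Color $x_1,x_2,z$ by $0,1,2$ and $x_4,x_3,z'$ by $j,1+j,2+j$, where $j\in\{1,2\}$. The rest of $G$ lies inside the $6$-cycle $x_1zx_2x_3z'x_4$, whose only possible chord is $zz'$.
The opposite vertices $z$ and $z'$ have different colors, so both colorings extend by Theorem~\ref{thm-disk}.
\end{proof}

\section{Thomas--Walls subgraphs}\label{sec-tw}

Throughout this section, $G$ is a triangle-free cylinder graph with rings $C=u_1u_2u_3u_4$ and $D=v_1v_2v_3v_4$.
As in~\cite{dl}, a coloring of $C$ is \emph{$u_1$-diagonal} if $u_1$ and $u_3$ have different colors, \emph{$u_2$-diagonal} if $u_2$ and $u_4$ do, and \emph{bichromatic} otherwise.
These are the three \emph{types}. Each type consists of six colorings, which differ by permutations of colors.

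Let $H$ be a Thomas--Walls subgraph of $G$ obtained from $T'_n$, with interface pairs $u_1u_3$ and $v_1v_3$. The ring $C$ is \emph{strong} in $H$ if $u_2$ and $u_4$ are vertices of $T'_n$, and \emph{weak} if one of them
was created by patching or framing. This distinction and the next two lemmas are essentially those of~\cite{dl}.

\begin{lemma}\label{lem-twcol}
For such a subgraph $H$, the following holds.
\begin{itemize}
\item[(a)] Some coloring of $G$ is $u_2$-diagonal on $C$ and $v_1$-diagonal on $D$.
\item[(b)] If $n\ge5$, then every coloring of $C\cup D$ that is $u_2$-diagonal on $C$ extends to $G$. Moreover, $n$ is at least the distance between the rings.
\item[(c)] If $C$ is weak, then (a) and (b) also hold with ``bichromatic'' in place of ``$u_2$-diagonal''.
\end{itemize}
\end{lemma}
\begin{proof}
By symmetry, let $v_1v_3=b_1d_1$ and $u_1u_3=a_nc_n$. The path $b_1c_1c_2\ldots c_n$ joins the rings in $H$, which gives the bound on $n$.

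Any coloring of $Q_1$ can be continued so that $b_2$ and $d_2$ get different colors. If $(b_i,d_i)$ has distinct colors $(p,q)$ and $r$ is the third color, then $a_i$ and $c_i$ get $r$, and $(b_{i+1},d_{i+1})$ can get either $(r,p)$ or $(r,q)$.
Three such steps lead from any pair of distinct colors to any such pair. This proves (a) and (b) for $T'_n$.

Given a coloring of $T'_n$, give each vertex created by framing, and each new vertex on the boundary of a patch, any color different from those of its two neighbors on that ring or boundary.
The three neighbors of a patched vertex use at most two colors, so on the boundary of its patch some two opposite vertices have different colors.
By Theorem~\ref{thm-disk}, the coloring extends into the patches and then into the faces of $H$. Since a new ring vertex may copy the color of the vertex it replaces, we get (a) and (b). Since it may instead copy the color of the opposite ring vertex, we get (c).
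\end{proof}

Borodin et al.~\cite{4t} proved that every plane $4$-critical graph with four triangles arises by patching from a Thomas--Walls graph in which up to two edges are replaced by Havel's quasi-edge.
A triangle of the quasi-edge shares no edge with another triangle, and patching does not change this. Hence their theorem has the following special case.

\begin{theorem}[Borodin et al.~\cite{4t}]\label{thm-4t}
Let $F$ be a plane $4$-critical graph with exactly four triangles, two of which contain an edge $e$ while the other two contain an edge $e'$. Then $F-e-e'$ is a patched Thomas--Walls graph with interface pairs $e$ and $e'$.
\end{theorem}

\begin{lemma}\label{lem-diag}
If no coloring of $G$ is both $u_1$-diagonal on $C$ and $v_1$-diagonal on $D$, then $G$ has a Thomas--Walls subgraph with interface pairs $u_1u_3$ and $v_1v_3$.
\end{lemma}
\begin{proof}
The two pairs are distinct by Corollary~\ref{cor-ring}. Draw the edges $e=u_1u_3$ and $e'=v_1v_3$ in the holes, and take a $4$-critical subgraph $F$ of the resulting graph.
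A critical graph has no separating triangle, so each edge of $F$ lies in at most two triangles. By Theorem~\ref{thm-aks}, $F$ has at least four triangles, and each contains $e$ or $e'$.
Hence Theorem~\ref{thm-4t} applies. The vertices $u_2$ and $u_4$ lie on or inside the two triangular faces of $F$ at $e$, and similarly at $e'$. Thus adding $C$ and $D$ to $F-e-e'$ is a framing.
\end{proof}

It remains to handle bichromatic colorings. The next lemma is a special case of the two-triangle theorem of~\cite{dl}. We prove it directly, by folding a $4$-face in both ways and comparing the outcomes.

\begin{lemma}\label{lem-bi}
Call a coloring of $G$ \emph{good} if it is $v_1$-diagonal on $D$. If both diagonal types on $C$ occur in good colorings, then so does the bichromatic type.
\end{lemma}
\begin{proof}
Let $G$ be a smallest counterexample; clearly $C\neq D$. Let $G^+=G+v_1v_3$, with the new edge drawn in the hole bounded by $D$.
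By minimality and Lemmas~\ref{lem-diag} and~\ref{lem-twcol}(c),
\claim{cl-small}{a smaller triangle-free cylinder graph with no good coloring bichromatic on $C$ has a Thomas--Walls subgraph in which $C$ is strong.}
If $u_i$ had degree two in $G^+$, we could recolor it in a good $u_i$-diagonal coloring and make $C$ bichromatic. So the vertices of $C$ have degree at least three in $G^+$. As $G$ is reduced, it follows that
\claim{cl-two}{no contractible $(\le\!5)$-cycle of $G$ contains two consecutive edges of $C$.}
Next,
\claim{cl-prime}{$C$ and $D$ are the only non-contractible $4$-cycles of $G$.}
Suppose that $K$ is another one. By Lemmas~\ref{lem-diag} and~\ref{lem-twcol}(a), the part of $G$ between $K$ and $D$ has a good coloring of a diagonal type on $K$.
In the part between $C$ and $K$, this type on $K$ cannot occur together with the bichromatic type on $C$. So this part has a Thomas--Walls subgraph $H\neq C$ in which $C$ is strong, by~\eqref{cl-small}.
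But then an inner face of $H$ contains two consecutive edges of $C$, contrary to~\eqref{cl-two}.

Opposite vertices of a ring have no common neighbor outside this ring. For $C$ this follows from~\eqref{cl-two}. For $D$, such a neighbor gives a non-contractible $4$-cycle, which must be $C$, and we are back in the first case.
In particular, $G^+$ has just two triangles.

Suppose that $G$ has no inner $4$-face, so that $\rho(G)\ge8$ by~\eqref{eq-euler}. In $G^+$, identify $u_1$ with $u_3$ and $u_2$ with $u_4$, turning $C$ into a single edge. The result has no coloring, and its potential is at least $8-3-10+9=4$.
Deleting any edge of $G^+$ outside $C$ makes it colorable: by Theorem~\ref{thm-aks} for $v_1v_3$ and the edges of $D$, and by minimality for the others.
Every vertex is incident with such an edge. So a $4$-critical subgraph contains all the vertices and has potential at least $4$, contrary to Theorem~\ref{thm-ky}.

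So let $x_1x_2x_3x_4$ be an inner face. By the above, neither diagonal has both ends on one ring. Its ends have no third common neighbor either, by~\eqref{cl-prime} and because $G$ is reduced.
Let $G_1$ and $G_2$ be obtained by folding $x_1x_3$ and $x_2x_4$. Both are triangle-free: otherwise Corollary~\ref{cor-ring} would let us extend a bichromatic coloring of $C$ and a $v_1$-diagonal coloring of $D$ up to a triangle,
and we could match them there by permuting the colors. By minimality, the good colorings of each of $G_1$ and $G_2$ miss a diagonal type on $C$. They cannot miss the same one, since every coloring of $G$ is a coloring of $G_1$ or of $G_2$.
Hence we can assume that $G_i$ has a Thomas--Walls subgraph $H_i$ with interface pairs $u_iu_{i+2}$ and $v_1v_3$, in which $C$ is strong.
\claim{cl-meet}{In $G_1$, either $\{v_1,v_3\}=\{u_2,u_4\}$, or the rings share exactly one vertex and it belongs to $\{u_2,u_4\}\cap\{v_2,v_4\}$. The same holds in $G_2$ with $\{u_1,u_3\}$ in place of $\{u_2,u_4\}$.}
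Let $H_1$ come from $T'_n$, with $C=Q_1$. If $n=1$, the first alternative holds. Otherwise, let $Q$ be the cycle $Q_2$, where a patched vertex is replaced by the corresponding vertex on the boundary of its patch.
It meets $C$ only in $b_2\in\{u_2,u_4\}$. Between $C$ and $Q$, the graph $H_1$ has two $5$-faces, containing the paths $u_2u_1u_4$ and $u_2u_3u_4$.
For each of these faces, one of the edges $xx_2$ and $xx_4$ lies inside it or on its path; otherwise its boundary would lift to a $5$-cycle contradicting~\eqref{cl-two}.
No edge can do this for both faces. So both $xx_2$ and $xx_4$ lie on the same side of $Q$, and $Q$ lifts to a non-contractible $4$-cycle of $G$ other than $C$.
By~\eqref{cl-prime}, $Q=D$. Thus $n=2$ and $\{a_2,c_2\}=\{v_1,v_3\}$, and the second alternative holds. This proves~\eqref{cl-meet}.

A fold creates at most one new common vertex of the rings. So if the first alternative holds in $G_1$, then one of $v_1,v_3$ equals $u_2$ or $u_4$ already in $G$, and this rules out both alternatives in $G_2$.
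By symmetry, the second alternative holds in both graphs. Then the rings of $G$ are disjoint, since a common vertex would lie in both $\{u_2,u_4\}$ and $\{u_1,u_3\}$.
Hence each of the two folds identifies a vertex of $C$ with $v_2$ or $v_4$. It follows that $v_2$ and $v_4$ lie on different diagonals of the face, so they are adjacent. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor-tw}
If some type on $C$ occurs in no coloring of $G$ that is $v_1$-diagonal on $D$, then $G$ has a Thomas--Walls subgraph with $v_1v_3$ as its interface pair on $D$.
\end{corollary}

\section{Long chains}\label{sec-chain}

We need one more known result.

\begin{theorem}[Jensen and Thomassen~\cite{jt}]\label{thm-jt}
The colorings of a triangle-free planar graph $G$ span the vector space $\ZZ^{V(G)}$. Equivalently, no non-zero linear form in the colors vanishes on all colorings of $G$.
\end{theorem}

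The permutations of $\ZZ$ are the maps $z\mapsto\pm z+c$. Consider the functions $g$ from the colorings of a $4$-cycle to $\ZZ$ such that, for some constant $\varepsilon\in\ZZ$,
\begin{equation}\label{eq-equi}
g(\pm\chi+c)=\pm g(\chi)+\varepsilon c\quad\text{for all $\chi$ and $c$.}
\end{equation}
Such a function is determined by $\varepsilon$ and by one value for each of the three types, so there are at most $81$ of them. The $81$ linear forms in the four colors are distinct functions satisfying~\eqref{eq-equi}.
Hence every such $g$ is a linear form.

\begin{lemma}\label{lem-mix}
Let $G$ be a triangle-free chain of $80$ graphs, and let $\psi$ be a coloring of one ring. Then for some diagonal type on the other ring, all six colorings of this type occur in extensions of $\psi$.
\end{lemma}
\begin{proof}
Let $N_i=K_{5i}$ for $0\le i\le16$, with $\psi$ given on $N_0$. Call the part of $G$ between $N_i$ and $N_{i+1}$ a \emph{segment}; its rings are at distance at least $5$.
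Let $L_i$ be the set of colorings of $N_i$ that occur in extensions of $\psi$ to the part between $N_0$ and $N_i$. Say that $L_i$ is \emph{full} if it contains all colorings of some diagonal type.

A segment is \emph{free} if every pair of types on its rings occurs in one of its colorings, except possibly for the pair of two bichromatic types. If a segment is not free, then it has a Thomas--Walls subgraph by Corollary~\ref{cor-tw},
and $L_{i+1}$ is full by Lemma~\ref{lem-twcol}(b). If it is free and $L_i$ is full, then so is $L_{i+1}$. Hence if $L_{16}$ is not full, then all segments are free.

Suppose this is the case. For a coloring $\chi$ of $N_i$, let $P_i(\chi)$ be the set of permutations $\pi$ of the colors with $\pi\circ\chi\in L_i$. Its size is the number of colorings in $L_i$ of the same type as $\chi$.
Every coloring $\varphi$ of the segment between $N_i$ and $N_{i+1}$ satisfies
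\begin{equation}\label{eq-incl}
P_i(\varphi|_{N_i})\subseteq P_{i+1}(\varphi|_{N_{i+1}}).
\end{equation}
Let $m_i=\max_\chi|P_i(\chi)|$. Since the segments are free, each diagonal type has at least $m_i$ colorings in $L_{i+1}$, and each type has at least $m_i$ colorings in $L_{i+2}$.
Thus $1=m_0\le m_1\le\dots\le m_{15}\le5$, and four consecutive terms $m_{j-2},\ldots,m_{j+1}$ have the same value $m$.
Then all the sets $P_j(\chi)$ and $P_{j+1}(\chi)$ have size $m$, and~\eqref{eq-incl} is an equality for $i=j$.

Let a permutation $\sigma$ act on sets of permutations by $\sigma\cdot P=P\sigma^{-1}$, so that $P_i(\sigma\circ\chi)=\sigma\cdot P_i(\chi)$. As the segment is free, all the sets $P_j(\chi)$ and $P_{j+1}(\chi)$ lie in one orbit.
Since $0<m<6$, the stabilizer of a member of this orbit is a proper subgroup, so it fixes a color or consists of rotations. Accordingly, there is a map $\gamma$ from the orbit to $\ZZ$ with $\gamma(\sigma\cdot P)=\sigma(\gamma(P))$,
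or a map $\gamma$ to $\{1,-1\}\subset\ZZ$ with $\gamma(\sigma\cdot P)=\operatorname{sgn}(\sigma)\gamma(P)$. In both cases $\gamma\circ P_j$ and $\gamma\circ P_{j+1}$ are non-zero functions satisfying~\eqref{eq-equi}, and hence linear forms.
They agree on every coloring of the segment. Since $N_j$ and $N_{j+1}$ are disjoint, their difference is a non-zero form, contrary to Theorem~\ref{thm-jt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $K_0=C_1,\ldots,K_n=C_2$ be the cutting cycles, and suppose that a coloring $\psi$ of $C_1\cup C_2$ does not extend. For a cutting cycle $K$, let $L(K)$ be the set of colorings of $K$ that occur in extensions of $\psi|_{C_1}$
to the part of $G$ between $C_1$ and $K$. Define $R(K)$ in the same way from $C_2$. These two sets are disjoint, and they are non-empty by Corollary~\ref{cor-ring}.

Suppose first that $G$ has a triangle $T$. Then any $81$ consecutive cutting cycles include a triangle. Otherwise, by symmetry, we can assume that they lie between $C_1$ and $T$.
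By Lemma~\ref{lem-mix}, $L(K)$ contains a whole type for the last of them, $K$. Extending one of these colorings to $T$ and permuting the colors shows that $L(T)$ contains all colorings of $T$, which is impossible.

As $n\ge408$, there are five consecutive triangles $\Delta_1,\ldots,\Delta_5$ among the cycles $K_2,\ldots,K_{n-2}$. By Lemma~\ref{lem-rot}, $L(\Delta_2)$ contains two colorings $\chi$ and $\chi+1$.
By the same lemma, $\chi$ is compatible with two colorings $\chi'$ and $\chi'+1$ of $\Delta_3$, and so $\chi+1$ is compatible with $\chi'+2$. Hence $L(\Delta_3)$ contains all colorings of one sign, and by symmetry so does $R(\Delta_3)$.
Being disjoint, each consists of exactly one sign. Thus both $\psi|_{C_1}$ and $\psi|_{C_2}$ force the sign of $\Delta_3$. Apply Lemma~\ref{lem-sign} and Corollary~\ref{cor-sign} on both sides of $\Delta_3$ and take the union of the two subgraphs.
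All its inner faces have length $4$, except that each ring of length $4$ has a vertex of degree two lying on a $5$-face. Suppressing these vertices gives a $3,3$-quadrangulation, so the third outcome holds.

Suppose now that $G$ is triangle-free, and let $K=K_{80}$. By Lemma~\ref{lem-mix}, each of $L(K)$ and $R(K)$ contains a whole diagonal type, and these types are different.
Write $K=w_1w_2w_3w_4$ so that $R(K)$ contains the $w_1$-diagonal colorings and $L(K)$ the $w_2$-diagonal ones. Then $L(K)$ has no $w_1$-diagonal coloring.
By Corollary~\ref{cor-tw}, the part between $C_1$ and $K$ has a Thomas--Walls subgraph $H_1$ with interface pair $w_1w_3$. Likewise, the part between $K$ and $C_2$ has one, $H_2$, with interface pair $w_2w_4$.

We join them as in~\cite{dl}. If $K$ were weak in both, then by Lemma~\ref{lem-twcol}(c) the bichromatic colorings would belong to both $L(K)$ and $R(K)$. So we can assume that $K$ is strong in $H_2$.
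Then $K$ is the first cycle $Q_1$ of the graph underlying $H_2$, and $w_2$ and $w_4$ have degree two in $H_2$. Remove the frame at $K$ from $H_1$, and take the union with $H_2-\{w_2,w_4\}$.
The last $4$-cycle of $H_1$ takes the place of $K$ in $H_2$, and the patched vertices still form an independent set. Hence this union is a Thomas--Walls subgraph of $G$.
\end{proof}

\end{document}
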